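\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}

\title[Sign-changing solutions by inverse iteration]{Sign-changing solutions of competition-diffusion systems by inverse iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tavares and Terracini that the system
\[
-\Delta u_i+a_iu_i^3+\beta u_i\sum_{j\neq i}u_j^2=\lambda_{i,\beta}u_i,\qquad u_i\in H^1_0(\Omega),\quad i=1,\dots,m,
\]
with $\beta>0$ and $a_i\geq0$, has infinitely many $L^2$-normalized solutions whose components all change sign, in every dimension. We apply the classical Borsuk--Ulam theorem to the iterates of one map, which lowers the energy and preserves signs. No genus, minimax level, flow or truncation is needed. With the Poincar\'e--Miranda theorem in place of Borsuk--Ulam, the same map produces solutions which converge, as $\beta\to+\infty$, to an optimal partition for the sum of second eigenvalues.
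\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\geq2$, be a smooth bounded domain. For $m\in\N$, $\beta>0$ and $a_1,\dots,a_m\geq0$, we consider the competitive system
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u_i+a_iu_i^3+\beta u_i\sum_{j\neq i}u_j^2=\lambda_{i,\beta}u_i,\\[3pt]
u_i\in H^1_0(\Omega),\quad \int_\Omega u_i^2=1,\qquad i=1,\dots,m,
\end{cases}
\end{equation}
in which the real numbers $\lambda_{i,\beta}$ are among the unknowns. Its energy is
\[
J_\beta(u)=\sum_{i=1}^m\int_\Omega\Big(|\nabla u_i|^2+\frac{a_i}{2}u_i^4\Big)+\beta\sum_{i<j}\int_\Omega u_i^2u_j^2 .
\]
We write $\lambda_k(\omega)$ for the $k$-th Dirichlet eigenvalue of $-\Delta$ in an open set $\omega$, counted with multiplicity. Our main aim is a simple proof of the following result, which is \cite[Theorem 1.1]{TT} supplemented with energy bounds.

\begin{thm}\label{thm:main1}
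For each $k\in\N$ there is a constant $c_k$, independent of $\beta$, such that for every $\beta>0$ system \eqref{eq:system} has a sign-changing solution $u\in C^1(\overline\Omega;\R^m)$ with
\[
m\,\lambda_{k+1}(\Omega)\leq J_\beta(u)\leq c_k .
\]
In particular, \eqref{eq:system} has infinitely many sign-changing solutions.
\end{thm}

Here a solution is called \emph{sign-changing} when each of its components takes both positive and negative values.

System \eqref{eq:system} describes stationary states of mutually repelling Bose--Einstein condensates. Tavares and Terracini \cite{TT} obtain Theorem \ref{thm:main1} from minimax levels built on a vector genus, which rests on a Borsuk--Ulam theorem for products of spheres. Following Conti, Merizzi and Terracini \cite{CMT}, they construct a pseudogradient flow which leaves neighborhoods of the cones $\{\pm u_i\geq0\}$ invariant. This is done for truncated nonlinearities, and a Brezis--Kato argument removes the truncation. Chen, Lin and Zou \cite{CLZ1,CLZ2} adapted the vector genus method to focusing systems with fixed frequencies. For radial nodal solutions of such systems, Li and Wang \cite{LW} combine a symmetric minimax with the parabolic flow.

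We use instead a single map $T$, which performs one step of a nonlinear inverse iteration in each component in turn. It is odd, it lowers the energy, and it keeps a component of one sign of that sign. By the Borsuk--Ulam theorem, there are arbitrarily long orbits which start at bounded energy and whose last point has all its components orthogonal to the first $k$ eigenfunctions of $\Omega$. Along such an orbit the energy is high and every component changes sign. Moreover, at some step the energy hardly decreases. The points where this happens accumulate in $C^1(\overline\Omega)$ at a solution, and Hopf's lemma shows that this solution still changes sign.

The same argument applies to the second theorem of \cite{TT}. It concerns the optimal partition problem
\begin{equation}\label{eq:partition}
c_*=\inf\Big\{\sum_{i=1}^m\lambda_2(\omega_i):\ \omega_1,\dots,\omega_m\subset\Omega\text{ open, nonempty and disjoint}\Big\}.
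\end{equation}

\begin{thm}\label{thm:main2}
Let $a_1=\dots=a_m=0$. There are a sequence $\beta\to+\infty$, sign-changing solutions $u_\beta$ of \eqref{eq:system}, and a function $u=(u_1,\dots,u_m)$, Lipschitz in $\Omega$, such that:
\begin{itemize}
\item[$(i)$] $u_{i,\beta}\to u_i$ in $H^1_0(\Omega)\cap C^{0,\alpha}(\overline\Omega)$ for all $i$ and all $\alpha\in(0,1)$;
\item[$(ii)$] the sets $\omega_i=\{u_i\neq0\}$ achieve \eqref{eq:partition};
\item[$(iii)$] $\overline\Omega=\bigcup_i\overline\omega_i$, and $\Omega\cap\bigcup_i\partial\omega_i$ is a union of $C^{1,\alpha}$ hypersurfaces, for some $\alpha\in(0,1)$, outside a set of Hausdorff dimension at most $N-2$.
\end{itemize}
\end{thm}

The proof of Theorem \ref{thm:main1} uses only linear elliptic theory and the Borsuk--Ulam theorem. For Theorem \ref{thm:main2} we also need, as \cite{TT} does, the general regularity theory of the limit $\beta\to+\infty$ \cite{NTTV,STTZ,TTreg}; we do not simplify that theory. For optimal partitions involving higher eigenvalues, see \cite{RTT}.

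Several ingredients have earlier sources. The convex problem in Lemma \ref{lem:step} is, without truncation, the one which defines the operator $K$ in \cite[Section 2.2]{TT}. There it generates a vector field, whereas we normalize its solution and iterate. Lower bounds by orthogonality to eigenfunctions are standard and appear in \cite{TT} too. Iterative constructions of Lusternik--Schnirelmann critical values go back to Ne\v cas and Kratochv\'\i l \cite{KN}. Energy-decreasing iterations, including alternating ones, are used to compute Gross--Pitaevskii ground states \cite{HP,HY}, and Bobkov and Galimov \cite{BG} use an inverse iteration to reach sign-changing eigenfunctions of the $p$-Laplacian. Working in the $C^1$ topology, where the positive cone has interior points, is familiar from the method of invariant sets \cite{BW,LS}.

In Section \ref{sec:iteration} we construct $T$ and show how its long orbits yield solutions. Theorem \ref{thm:main1} is proved in Section \ref{sec:main1} and Theorem \ref{thm:main2} in Section \ref{sec:main2}.

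\section{Sign-changing solutions from an inverse iteration}\label{sec:iteration}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $v^\pm=\max\{\pm v,0\}$. Set
\[
X=\{v\in C^1(\overline\Omega):\ v=0\text{ on }\partial\Omega\},\qquad S=\{v\in X:\ \|v\|_2=1\},\qquad \M=S^m,
\]
all with the $C^1$ topology. Let $\varphi_1>0,\varphi_2,\dots$ be an orthonormal basis of Dirichlet eigenfunctions of $\Omega$, in increasing order of the eigenvalues, and let $\G=(-\Delta)^{-1}$ be the Dirichlet Green operator. We recall two classical facts \cite[Chapters 3, 6 and 9]{GT}.
\begin{itemize}
\item[(E1)] $\G$ preserves order and is bounded from $L^p(\Omega)$ to $W^{2,p}(\Omega)$ for $2\leq p<\infty$. Hence, by the Sobolev embeddings, $\G:L^\infty(\Omega)\to X$ is compact, and $\G^\ell:L^2(\Omega)\to L^\infty(\Omega)$ is bounded for some integer $\ell=\ell(N)$.
\item[(E2)] (Hopf's lemma.) If $v\in S$ is nonnegative and $-\Delta v+qv=0$ with $q\in C^1(\overline\Omega)$, then $v>0$ in $\Omega$ and $\partial_\nu v<0$ on $\partial\Omega$. Hence every function close enough to $v$ in $X$ is positive in $\Omega$.
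\end{itemize}

\subsection{The iteration map}
Given $a\geq0$ and a nonnegative $V\in C(\overline\Omega)$, put
\[
E(w)=\int_\Omega\Big(|\nabla w|^2+Vw^2+\frac a2w^4\Big),\qquad w\in Y,
\]
where $Y=H^1_0(\Omega)\cap L^4(\Omega)$ if $a>0$, and $Y=H^1_0(\Omega)$ if $a=0$.

\begin{lemma}\label{lem:step}
For $v\in S$, the functional $E$ has a unique minimizer $w$ on the hyperplane $\{w\in Y:\int_\Omega vw=1\}$. It satisfies
\begin{equation}\label{eq:EL}
-\Delta w+Vw+aw^3=\mu v\qquad\text{with }0<\mu\leq2E(v),
\end{equation}
and
\begin{equation}\label{eq:comparison}
-\mu\,\G(v^-)\leq w\leq\mu\,\G(v^+).
\end{equation}
Moreover $w\in X$, and the map $(v,V)\mapsto w$ is continuous from $X\times C(\overline\Omega)$ to $X$ on its domain.
\end{lemma}

\begin{proof}
The functional $E$ is strictly convex, coercive and $C^1$ on the reflexive space $Y$, and the hyperplane contains $v$. So the minimizer exists, is unique, and is characterized on the hyperplane by the equation in \eqref{eq:EL}, with test functions in $Y$ and some $\mu\in\R$. Testing with $w$ gives
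\[
0<\mu=\int_\Omega(|\nabla w|^2+Vw^2+aw^4)\leq2E(w)\leq2E(v).
\]
Let $z=(w-\mu\G(v^+))^+$. Since $0\leq z\leq w^+$, we have $z\in Y$, and $w>0$ wherever $z>0$. Therefore
\[
\int_\Omega|\nabla z|^2=\mu\int_\Omega(v-v^+)z-\int_\Omega(Vw+aw^3)z\leq0,
\]
so $z=0$. This is the upper bound in \eqref{eq:comparison}, and the lower bound follows on replacing $(v,w)$ by $(-v,-w)$. In particular $w$ is bounded, and by (E1)
\begin{equation}\label{eq:green}
w=\G(\mu v-Vw-aw^3)\in X.
\end{equation}

Finally, let $(v_n,V_n)\to(v,V)$. The corresponding $\mu_n$ and $\|w_n\|_\infty$ are bounded by \eqref{eq:EL} and \eqref{eq:comparison}, so $(w_n)$ is relatively compact in $X$ by \eqref{eq:green}. Every limit point lies on the limit hyperplane and solves the limit equation. It is therefore the minimizer $w$.
\end{proof}

For $u\in\M$ and an index $i$, apply the lemma with
\[
v=u_i,\qquad a=a_i,\qquad V=\beta\sum_{j\neq i}u_j^2 .
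\]
Note that $\|w\|_2\geq\int_\Omega vw=1$. Let $T_iu\in\M$ be obtained from $u$ by replacing $u_i$ with $w/\|w\|_2$, and define the continuous map
\[
T=T_m\circ\dots\circ T_1:\M\to\M .
\]

\begin{lemma}\label{lem:T}
The map $T$ has the following properties.
\begin{itemize}
\item[$(i)$] $T(-u)=-Tu$.
\item[$(ii)$] If $u_i\geq0$ then $(Tu)_i\geq0$, and if $u_i\leq0$ then $(Tu)_i\leq0$.
\item[$(iii)$] $J_\beta(Tu)\leq J_\beta(u)$, and equality implies that $u$ solves \eqref{eq:system}.
\item[$(iv)$] For $c>0$, the set $T^{\ell+1}(\{u\in\M:J_\beta(u)\leq c\})$ is relatively compact in $\M$. It is bounded in $L^\infty$ by a constant depending only on $c$ and $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
The minimizer $w$ is odd in $v$, while $V$ is even in each $u_j$; this gives $(i)$. Property $(ii)$ follows from \eqref{eq:comparison}.

$(iii)$ The energy $J_\beta(u)$ is the sum of $E(u_i)$ and of nonnegative terms which do not involve $u_i$. Since $\|w\|_2\geq1$,
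\[
E(w/\|w\|_2)\leq E(w)\leq E(u_i),
\]
and the second inequality is strict unless $w=u_i$. So either $J_\beta(T_iu)<J_\beta(u)$, or $T_iu=u$ and \eqref{eq:EL} is the $i$-th equation of \eqref{eq:system}. Apply this for $i=1,\dots,m$ in turn.

$(iv)$ Let $J_\beta(u)\leq c$ and $u^n=T^nu$. No $T_i$ increases the energy, so in the step which turns $v=u_i^n$ into $u_i^{n+1}$ we have $\mu\leq2E(v)\leq2c$. By \eqref{eq:comparison},
\[
|u_i^{n+1}|\leq|w|\leq2c\,\G|u_i^n| .
\]
Iterating this $\ell$ times and using $\|u_i^{n-\ell}\|_2=1$, we get
\[
\|u_i^n\|_\infty\leq(2c)^\ell\,\|\G^\ell\|_{L^2\to L^\infty}\qquad\text{for all }n\geq\ell .
\]
Thus, in the step which turns $u_i^\ell$ into $u_i^{\ell+1}$, all of $\mu$, $v$, $V$ and $w$ are bounded independently of $u$. By \eqref{eq:green} and $\|w\|_2\geq1$, the function $u_i^{\ell+1}$ lies in the image under $\G$ of a fixed ball of $L^\infty(\Omega)$. This image is relatively compact in $X$.
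\end{proof}

\subsection{Existence of sign-changing solutions}

\begin{prop}\label{prop:orbits}
Let $0\leq b\leq c$. Suppose that for every $n\in\N$ there is $x^n\in\M$ such that
\[
J_\beta(x^n)\leq c,\qquad J_\beta(T^nx^n)\geq b,\qquad\int_\Omega(T^nx^n)_i\,\varphi_1=0\quad\text{for all }i.
\]
Then \eqref{eq:system} has a sign-changing solution $u\in\M$ with $b\leq J_\beta(u)\leq c$. Its $L^\infty$ norm is bounded in terms of $c$ and $\Omega$ only.
\end{prop}

\begin{proof}
Let $n>\ell+1$. The numbers $J_\beta(T^jx^n)$, $0\leq j\leq n$, form a nonincreasing sequence in $[b,c]$. Hence there is $j_n$, with $\ell<j_n<n$, such that $y^n=T^{j_n}x^n$ satisfies
\[
0\leq J_\beta(y^n)-J_\beta(Ty^n)\leq\frac{c}{n-\ell-1}.
\]
By Lemma \ref{lem:T}$(iv)$, a subsequence of $(y^n)$ converges in $\M$ to some $u$ with the stated $L^\infty$ bound. By continuity, $J_\beta(Tu)=J_\beta(u)\in[b,c]$. So $u$ solves \eqref{eq:system}, by Lemma \ref{lem:T}$(iii)$.

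Suppose that some $u_i$ does not change sign. By (E2), applied to $u_i$ or $-u_i$, neither does $y_i^n$ for large $n$ in the subsequence. By Lemma \ref{lem:T}$(ii)$, neither does $(T^nx^n)_i=(T^{n-j_n}y^n)_i$. This is impossible, because $(T^nx^n)_i$ is nonzero and orthogonal to $\varphi_1>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:main1}

Fix $k\in\N$ and disjoint balls $B_1,\dots,B_m\subset\Omega$. For each $i$, choose $L^2$-orthonormal functions $\psi_{i,0},\dots,\psi_{i,mk}\in C_c^\infty(B_i)$. On the unit sphere $\mathbb S^{mk}\subset\R^{mk+1}$, define the odd continuous map
\[
x:\mathbb S^{mk}\to\M,\qquad x_i(t)=\sum_{h=0}^{mk}t_h\psi_{i,h}.
\]
The components of $x(t)$ have disjoint supports, so $c_k=\max_tJ_\beta(x(t))$ does not depend on $\beta$.

For each $n$, the map
\[
\mathbb S^{mk}\to\R^{mk},\qquad t\mapsto\Big(\int_\Omega\big(T^nx(t)\big)_i\,\varphi_h\Big)_{1\leq i\leq m,\ 1\leq h\leq k}
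\]
is continuous and odd. By the Borsuk--Ulam theorem it vanishes at some $t^n$. Put $x^n=x(t^n)$. Every component of $T^nx^n$ has unit $L^2$ norm and is orthogonal to $\varphi_1,\dots,\varphi_k$, whence
\[
c_k\geq J_\beta(x^n)\geq J_\beta(T^nx^n)\geq\sum_{i=1}^m\|\nabla(T^nx^n)_i\|_2^2\geq m\,\lambda_{k+1}(\Omega).
\]
Proposition \ref{prop:orbits}, with $b=m\lambda_{k+1}(\Omega)$ and $c=c_k$, gives the required solution. Since $\lambda_{k+1}(\Omega)\to+\infty$, infinitely many of these solutions are distinct. \qed

\section{Optimal partitions. Proof of Theorem \ref{thm:main2}}\label{sec:main2}

In this section $a_1=\dots=a_m=0$. We use the Poincar\'e--Miranda theorem: a continuous map $f:[-1,1]^m\to\R^m$ has a zero if, for every $i$, $\pm f_i\geq0$ on the faces $\{t_i=\pm1\}$.

\begin{lemma}\label{lem:upper}
For all $\beta>0$ and $\ep\in(0,1]$, system \eqref{eq:system} has a sign-changing solution $u\in\M$ with $J_\beta(u)\leq c_*+\ep$. Its $L^\infty$ norm is bounded independently of $\beta$ and $\ep$.
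\end{lemma}

\begin{proof}
Choose disjoint open sets $\omega_i\subset\Omega$ with $\sum_i\lambda_2(\omega_i)<c_*+\ep$. Take an orthonormal pair of first and second eigenfunctions of $\omega_i$, the first one nonnegative. Approximating them in $H^1_0(\omega_i)$, we find linearly independent $\psi_i,\chi_i\in C_c^\infty(\omega_i)$, with $\psi_i\geq0$, such that the maxima $R_i$ of $\|\nabla v\|_2^2/\|v\|_2^2$ on $\operatorname{span}\{\psi_i,\chi_i\}$ satisfy $\sum_iR_i\leq c_*+\ep$. Define $x:[-1,1]^m\to\M$ by
\[
x_i(t)=\frac{t_i\psi_i+(1-|t_i|)\chi_i}{\|t_i\psi_i+(1-|t_i|)\chi_i\|_2}.
\]
The supports are disjoint, so $J_\beta(x(t))\leq c_*+\ep$. If $t_i=\pm1$, then $\pm x_i(t)\geq0$, and Lemma \ref{lem:T}$(ii)$ gives $\pm\int_\Omega(T^nx(t))_i\,\varphi_1\geq0$. Hence, for each $n$, these $m$ integrals have a common zero $t^n$. Apply Proposition \ref{prop:orbits} with $x^n=x(t^n)$, $b=0$ and $c=c_*+1$. Its proof gives a limit of iterates of the $x^n$, whose energy is therefore at most $c_*+\ep$.
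\end{proof}

The regularity theory for bounded solutions, which involves no minimality assumption, gives the following.

\begin{thm}[\cite{NTTV,STTZ,TTreg}]\label{thm:limit}
Let $u_\beta$ be solutions of \eqref{eq:system} along a sequence $\beta\to+\infty$. Assume that they are bounded in $L^\infty$ and that $\lambda_{i,\beta}\to\Lambda_i\in\R$ for each $i$. Then, up to a subsequence:
\begin{itemize}
\item[$(a)$] $u_\beta\to u$ in $C^{0,\alpha}(\overline\Omega;\R^m)$ for all $\alpha\in(0,1)$, where $u$ is Lipschitz in $\Omega$, $u_iu_j\equiv0$ for $i\neq j$, and $-\Delta u_i=\Lambda_iu_i$ in $\omega_i=\{u_i\neq0\}$;
\item[$(b)$] outside a set of Hausdorff dimension at most $N-2$, the set $\Gamma=\{u=0\}\cap\Omega$ is a union of $C^{1,\alpha}$ hypersurfaces, for some $\alpha\in(0,1)$. Moreover $\Gamma$ has Hausdorff dimension at most $N-1$, so it has measure zero.
\end{itemize}
\end{thm}

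\begin{proof}
Part $(a)$ is contained in \cite[Theorems 1.3 and 1.5]{STTZ}, which extend \cite{NTTV} to sign-changing solutions in all dimensions.

Part $(b)$ is \cite[Theorem 1.1]{TTreg}, in the form given in \cite[Definition 1.1 and Theorem C]{STTZ}, applied to $(|u_1|,\dots,|u_m|)$. That theorem has three hypotheses. First, the components must be nonnegative, Lipschitz and segregated, which holds by $(a)$. Second, $\Delta|u_i|+\Lambda_i|u_i|$ must be a nonnegative measure supported on $\Gamma$. It is nonnegative because Kato's inequality $-\Delta|u_{i,\beta}|\leq\lambda_{i,\beta}|u_{i,\beta}|$ passes to the limit, and it vanishes in every $\omega_j$ by $(a)$. Third, the local Pohozaev identity (G3) of \cite{STTZ} must hold. It holds for $u$ by \cite[Theorem 1.8]{STTZ}, and its terms do not change when $u_i$ is replaced by $|u_i|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
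For $\beta\geq1$, let $u_\beta$ be given by Lemma \ref{lem:upper} with $\ep=1/\beta$. Testing the $i$-th equation with $u_{i,\beta}$ gives
\begin{equation}\label{eq:multipliers}
\|\nabla u_{i,\beta}\|_2^2\leq\lambda_{i,\beta}\leq J_\beta(u_\beta)\leq c_*+1/\beta .
\end{equation}
So Theorem \ref{thm:limit} applies along a sequence, and $u_\beta\rightharpoonup u$ in $H^1_0$. Since $u_i\in H^1_0(\Omega)\cap C(\overline\Omega)$ vanishes outside $\omega_i$, we have $u_i^\pm\in H^1_0(\omega_i)$. The limit equation then gives
\begin{equation}\label{eq:rayleigh}
\|\nabla u_i^\pm\|_2^2=\Lambda_i\|u_i^\pm\|_2^2 .
\end{equation}
Hence $\|\nabla u_i\|_2^2=\Lambda_i\geq\limsup\|\nabla u_{i,\beta}\|_2^2$ by \eqref{eq:multipliers}, and the convergence in $H^1_0$ is strong. This proves $(i)$, and also
\begin{equation}\label{eq:sum}
\sum_{i=1}^m\Lambda_i=\lim\sum_{i=1}^m\|\nabla u_{i,\beta}\|_2^2\leq\liminf J_\beta(u_\beta)\leq c_* .
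\end{equation}

We claim that every $u_i$ changes sign. Suppose, say, that $u_i\geq0$, and let $z_\beta=u_{i,\beta}^-/\|u_{i,\beta}^-\|_2$. Testing the $i$-th equation with $u_{i,\beta}^-$ gives
\[
\int_\Omega\Big(|\nabla z_\beta|^2+\beta z_\beta^2\sum_{j\neq i}u_{j,\beta}^2\Big)=\lambda_{i,\beta}\leq c_*+1 .
\]
Along a subsequence, therefore, $z_\beta\to z$ in $L^2(\Omega)$, where $\|z\|_2=1$ and $zu_j=0$ for $j\neq i$. Also $zu_i=\lim z_\beta u_{i,\beta}^+=0$. So $z=0$ almost everywhere outside the null set $\Gamma$, a contradiction.

By the claim and \eqref{eq:rayleigh}, the functions $u_i^+$ and $u_i^-$ span a plane in $H^1_0(\omega_i)$ on which the Rayleigh quotient equals $\Lambda_i$. Thus $\lambda_2(\omega_i)\leq\Lambda_i$, and \eqref{eq:sum} yields
\[
c_*\leq\sum_{i=1}^m\lambda_2(\omega_i)\leq\sum_{i=1}^m\Lambda_i\leq c_* .
\]
This proves $(ii)$. Finally, $\Gamma$ has empty interior and the $\omega_i$ are open and disjoint. Hence $\overline\Omega=\bigcup_i\overline\omega_i$ and $\Gamma=\Omega\cap\bigcup_i\partial\omega_i$, and $(iii)$ follows from Theorem \ref{thm:limit}$(b)$.
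\end{proof}

\subsection{Further extensions}
As observed in \cite[Section 4.1]{TT}, one may replace $\lambda_2(\omega_i)$ by $\lambda_1(\omega_i)$ in \eqref{eq:partition} for some of the indices $i$. The proof above covers this case. For those indices, take $x_i=\psi_i/\|\psi_i\|_2$ in Lemma \ref{lem:upper} and impose no orthogonality condition. By Lemma \ref{lem:T}$(ii)$ these components stay nonnegative, so they are positive in the resulting solution. The other components change sign, because the last step in the proof of Proposition \ref{prop:orbits} treats each index separately. In the limit $\beta\to+\infty$, the inequality $\lambda_1(\omega_i)\leq\Lambda_i$ follows at once from \eqref{eq:rayleigh}.

\end{document}
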